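\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathcal{H}^{N-1}}
\newcommand{\LLN}{\mathcal{L}^{N}}
\newcommand{\DMloc}{\mathcal{DM}^{\infty}_{\rm loc}(\Omega)}
\newcommand{\BVL}{BV_{\rm loc}(\Omega)\cap L^{\infty}_{\rm loc}(\Omega)}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
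\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The nonlinear pairing by doubling of variables]
{The nonlinear pairing between divergence--measure fields and BV functions
by doubling of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Anzellotti's pairing, divergence--measure fields, chain rule,
Gauss--Green formula}
\subjclass[2020]{26B30, 28B05}

\begin{abstract}
We give a short proof of the chain rule of Crasta and De Cicco for the
divergence of $\B(x,u(x))$, where $\B(\cdot,t)$ is a divergence--measure field
and $u$ has bounded variation. The proof is one integration by parts against
a test function of two variables. It uses neither the linear pairing theory
nor level sets. The normal traces of the composite field, the representation
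of the pairing and the Gauss--Green formula follow without blow-up arguments.
\end{abstract}

\maketitle

\section{Introduction}

The pairing between a bounded vector field $\A$ with measure divergence and the
derivative of a bounded $BV$ function $u$ goes back to Anzellotti \cite{Anz}
and to Chen and Frid \cite{CF}. It is the measure $(\A,Du)\ll|Du|$ in the
Leibniz rule
\begin{equation}\label{f:linear}
\Div(u\A)=u^*\Div\A+(\A,Du),\qquad u^*:=\tfrac12(u^++u^-).
\end{equation}
Lower semicontinuity problems and conservation laws with discontinuous flux
call for similar rules for a composition $\B(x,u(x))$. These were obtained in
\cite{DCL,DCFV} for Sobolev functions $u$, in \cite{DCFV,ACDD} for $BV$
dependence on $x$, and in \cite{CD2} for divergence--measure fields having
strong traces.

We are concerned with the general rule of Crasta and De Cicco
\cite[Theorem~4.3]{CD4}. Let $\B(x,t)=\int_0^t\bb(x,s)\,ds$, where $\bb$ is
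locally bounded and continuous in $t$, and the measures $|\Div\bb(\cdot,t)|$
have a Radon measure $\sigma$ as their least upper bound. Write
$\Div\B(\cdot,t)=F(\cdot,t)\,\sigma$. The rule states that, for every locally
bounded $u\in BV_{\rm loc}$,
\begin{equation}\label{f:intro}
\Div[\B(x,u(x))]=\frac{F(x,u^+)+F(x,u^-)}{2}\,\sigma+\mu,
\qquad |\mu|\le\|\bb\|_\infty|Du|.
\end{equation}

The proof in \cite{CD4} has three stages. First $\B$ is mollified and, with the
help of the Scorza--Dragoni theorem, the divergence is shown to be a measure.
Then the Sobolev case is treated by means of the Ambrosio--Dal Maso chain rule
and of level sets. Finally $u$ is mollified. Another route is to apply
\eqref{f:linear} to $\chi_{\{u>t\}}\,\bb(\cdot,t)$ and to integrate in $t$, as
is done in \cite[Theorem~4.1]{CD5} to obtain a coarea formula for $\mu$ when
$\sigma\ll\LLN$. This route presupposes the linear theory and the fine
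properties of level sets. The recent paper \cite{CDM} extends the theory to
other representatives of $u$ on its jump set. It takes from \cite{CD4} the
fact that the divergence is a measure, and describes the diffuse part of $\mu$
through a coarea formula.

Our proof of \eqref{f:intro} (Theorem~\ref{t:chain}) tests the field
$\B(x,u(y))$ against $\varphi(y)\rho_\eps(x-y)$, where $\rho_\eps$ is a
mollifier. For fixed $y$, the divergence in $x$ is $F(\cdot,u(y))\,\sigma$. For
fixed $x$, the divergence in $y$ is bounded by $\|\bb\|_\infty|Du|$. We then
let $\eps\to0$ with $x$ frozen. In this way only $u$ is averaged, so that the
exceptional set does not depend on $\B$, and the mean of $F(x,u^+)$ and
$F(x,u^-)$ appears directly. The only nonelementary facts used are the two
needed to give a meaning to \eqref{f:intro}: $u^\pm$ exist $\hh$-a.e., and
$\sigma\ll\hh$. The rule \eqref{f:linear} is obtained as a special case.

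Doubling the variables is Kru\v{z}kov's device \cite{Kr}. Here it amounts to
mollifying $\B$ in the space variable, as in \cite{DCFV,ACDD,CD4}. The
simplification comes from integrating in the opposite order, and from doing so
directly for $u\in BV$.

The finer results of \cite{CD4} also have short proofs. The normal traces of
the composite field, and hence the jump part of $\mu$, come from the estimate
in \eqref{f:intro}. The diffuse part comes from the same double integral
(Proposition~\ref{p:traces} and Theorem~\ref{t:repr}). One statement needs a
correction. The formula for the Cantor part in \cite[Theorem~4.6]{CD4} contains
an approximate limit of $\bb$ which need not exist under the hypothesis made
there (Example~\ref{e:cantor}). We prove that formula wherever this limit
exists, with no additional hypothesis. References to \cite{CD4} are to its
arXiv version.

\medskip
Section~\ref{s:prel} fixes the notation and contains an elementary lemma on
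$BV$ functions. The assumptions on $\bb$ are given in Section~\ref{s:ass}. The
main results are stated and proved in Section~\ref{s:main}, and the
Gauss--Green formula is deduced in Section~\ref{s:GG}.

\section{Preliminaries}\label{s:prel}

Throughout, $\Omega\subset\R^N$ is open. We fix an even function
$\rho\in C_c^\infty(B_1(0))$ with $\rho\ge0$ and $\int\rho=1$, and we set
$\rho_\eps(x):=\eps^{-N}\rho(x/\eps)$.

\subsection{Functions of bounded variation}

We use the notation of \cite[Chapter~3]{AFP}. Thus $S_u$ is the set where $u$
has no approximate limit in the $L^1$ sense, $\ut$ is the approximate limit
outside $S_u$, and $u^\pm$ are the one-sided limits on the jump set $J_u$,
oriented by $\nu_u$. We set $u^\pm:=\ut$ outside $S_u$. If
$u\in BV_{\rm loc}(\Omega)$, then $J_u$ is countably $\hh$-rectifiable and
$\hh(S_u\setminus J_u)=0$ \cite[Theorem~3.78]{AFP}. The diffuse part of $Du$ is
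$D^du:=Du\res(\Omega\setminus S_u)=\nabla u\,\LLN+D^cu$.

\begin{lemma}\label{l:BV}
Let $U\subset\R^N$ be open and let $u\in BV(U)$, with $|u|\le C$.
\begin{itemize}
\item[(a)] If $g\in C(U\times\R)$ and $x\in U\setminus(S_u\setminus J_u)$, then
\[
\lim_{\eps\to0}\int\rho_\eps(x-y)\,g(y,u(y))\,dy
=\frac{g(x,u^+(x))+g(x,u^-(x))}{2}.
\]
\item[(b)] If $\G\in C^1(\R,\R^N)$ and $|\G'|\le M$ on $[-C,C]$, then
\[
\Big|\int\nabla\psi\cdot\G(u)\,dy\Big|\le M\int|\psi|\,d|Du|
\qquad\forall\psi\in C^1_c(U).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the definition of $u^\pm$, the functions $z\mapsto u(x+\eps z)$ converge
in $L^1(B_1(0))$ to a function equal to $u^+(x)$ on a half ball and to $u^-(x)$
on the opposite one. Since $\rho$ is even, it gives mass $1/2$ to each half
ball. The claim follows because $g$ is uniformly continuous near
$\{x\}\times[-C,C]$.

(b) Let $u_\delta:=\rho_\delta*u$. Near $\supp\psi$ we have $|u_\delta|\le C$
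and $|\nabla u_\delta|\le\rho_\delta*|Du|$, so that
\[
\Big|\int\nabla\psi\cdot\G(u_\delta)\,dy\Big|
=\Big|\int\psi\,\G'(u_\delta)\cdot\nabla u_\delta\,dy\Big|
\le M\int\rho_\delta*|\psi|\,d|Du|.
\]
Now let $\delta\to0$.
\end{proof}

The remaining facts of this subsection are not needed for
Theorem~\ref{t:chain}. If $u\in\BVL$ and $\G\in C^1(\R,\R^N)$, Vol'pert's chain
rule \cite[Theorem~3.96]{AFP} gives
\begin{equation}\label{f:volpert}
\Div\G(u)=\Big(\int_0^1\G'\big(su^++(1-s)u^-\big)\,ds\Big)\cdot Du.
\end{equation}
When a countably $\hh$-rectifiable set $\Sigma$ with orientation $\nu_\Sigma$
is given, we label $u^\pm$ so that $\nu_u=\nu_\Sigma$ $\hh$-a.e.\ on
$\Sigma\cap J_u$.

Let $E\Subset\Omega$ have finite perimeter, and orient its reduced boundary
$\partial^*E$ by the interior normal $\nu_E$. Let $E^1$ and $E^0$ be the sets
of points of $\Omega$ where $E$ has density $1$ and $0$. The sets $E^1$, $E^0$,
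$\partial^*E$ partition $\Omega$ up to an $\hh$-null set
\cite[Theorem~3.61]{AFP}. If $u_1,u_2\in\BVL$, then
$w:=u_1\chi_E+u_2\chi_{\Omega\setminus E}$ belongs to the same space, its
one-sided limits on $\partial^*E$ are $u_1^+$ and $u_2^-$, and
\cite[Theorem~3.84]{AFP}
\begin{equation}\label{f:glue}
Dw=Du_1\res E^1+Du_2\res E^0+(u_1^+-u_2^-)\,\nu_E\,\hh\res\partial^*E.
\end{equation}

\subsection{Divergence--measure fields and normal traces}\label{ss:DM}

We write $\A\in\DMloc$ if $\A\in L^\infty_{\rm loc}(\Omega,\R^N)$ and $\Div\A$
is a Radon measure. In this case $|\Div\A|\ll\hh$ \cite[Proposition~3.1]{CF}.

Normal traces also play no role in Theorem~\ref{t:chain}. We take their
definition and basic properties from \cite[Section~3]{ACM}. If
$V\Subset\Omega$ is an open set of class $C^1$, the outer normal trace
$\Tr(\A,\partial V)$ is the function defined by
\begin{equation}\label{f:trV}
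\Div(\chi_V\A)=\Div\A\res V-\Tr(\A,\partial V)\,\hh\res\partial V.
\end{equation}
It is linear in $\A$ and bounded by $\|\A\|_{L^\infty(V)}$. An oriented
countably $\hh$-rectifiable set $\Sigma\subset\Omega$ is, up to an $\hh$-null
set, a countable disjoint union of Borel sets
$N_i\subset\partial V_i\cap\partial V_i'$. Here $V_i,V_i'\Subset\Omega$ are
open sets of class $C^1$ whose outer normals on $N_i$ are $\nu_\Sigma$ and
$-\nu_\Sigma$ respectively. On $N_i$ one sets
\[
\Tr^-(\A,\Sigma):=\Tr(\A,\partial V_i),\qquad
\Tr^+(\A,\Sigma):=-\Tr(\A,\partial V_i').
\]
These functions do not depend on the choices made, and
\begin{equation}\label{f:jump}
\Div\A\res\Sigma=\big[\Tr^+(\A,\Sigma)-\Tr^-(\A,\Sigma)\big]\,\hh\res\Sigma.
\end{equation}

\section{Assumptions on the vector field}\label{s:ass}

We make the same assumptions as \cite{CD4} on
$\bb\colon\Omega\times\R\to\R^N$:
\begin{itemize}
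\item[(i)] $\bb$ is Borel and locally bounded;
\item[(ii)] $\bb(x,\cdot)$ is continuous for $\LLN$-a.e.\ $x\in\Omega$;
\item[(iii)] $\bb(\cdot,t)\in\DMloc$ for all $t\in\R$;
\item[(iv)] $\sigma:=\bigvee_{t\in\R}|\Div\bb(\cdot,t)|$ is a Radon measure.
\end{itemize}
An $\hh$-null set is null for every $|\Div\bb(\cdot,t)|$, so $\sigma\ll\hh$.
We set
\[
\B(x,t):=\int_0^t\bb(x,s)\,ds .
\]
The next lemma fixes the representative of the density $F$
(compare \cite[Lemma~3.1]{CD4}).

\begin{lemma}\label{l:F}
There is a Borel function $F\colon\Omega\times\R\to\R$ such that
$\Div\B(\cdot,t)=F(\cdot,t)\,\sigma$ for every $t$, and such that, for every
$x$, the function $F(x,\cdot)$ is $1$-Lipschitz and vanishes at $0$.
\end{lemma}

\begin{proof}
By Fubini's theorem and (iv), for every $\varphi\in C_c^1(\Omega)$,
\[
\Big|\int\nabla\varphi\cdot[\B(x,t)-\B(x,s)]\,dx\Big|
\le|t-s|\int|\varphi|\,d\sigma.
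\]
Since $\B(\cdot,0)=0$, it follows that $\Div\B(\cdot,t)=F_t\,\sigma$ for Borel
functions $F_t$ with $F_0=0$ and $|F_t-F_s|\le|t-s|$ $\sigma$-a.e. Outside a
$\sigma$-null Borel set $Z$, this inequality holds for all rational $s,t$. For
$x\notin Z$ let $F(x,\cdot)$ be the continuous extension of
$\mathbb{Q}\ni q\mapsto F_q(x)$, and let $F:=0$ on $Z\times\R$. Letting
$q\to t$ we get $F(\cdot,t)=F_t$ $\sigma$-a.e.
\end{proof}

Given an oriented countably $\hh$-rectifiable set $\Sigma\subset\Omega$, we set
\[
\beta^\pm(\cdot,t):=\Tr^\pm(\B(\cdot,t),\Sigma),\qquad
\beta^*:=\tfrac12(\beta^++\beta^-).
\]
By the $L^\infty$ bound on traces, $t\mapsto\beta^\pm(\cdot,t)$ is locally
Lipschitz with values in $L^\infty(N_i)$ for every $i$. Extending from rational
$t$ as above, we choose Borel representatives $\beta^\pm(x,t)$ which are
continuous in $t$.

\section{Main results}\label{s:main}

In this section and the next, $\bb$ satisfies (i)--(iv), $u\in\BVL$, and
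\[
\vv(x):=\B(x,u(x)).
\]
For an open set $U\Subset\Omega$, we denote by $C$ and $M$ any positive
constants such that
\begin{equation}\label{f:CM}
|u|\le C\ \text{ a.e.\ in }U,\qquad
\sup_{|t|\le C}|\bb(x,t)|\le M\ \text{ for a.e.\ }x\in U.
\end{equation}
They exist by (i). We first state the results and then give the proofs.

\begin{theorem}[Chain rule]\label{t:chain}
The distribution $\mu=(\bb(\cdot,u),Du)$ given, for
$\varphi\in C_c^\infty(\Omega)$, by
\[
\langle\mu,\varphi\rangle:=-\int_\Omega\vv\cdot\nabla\varphi\,dx
-\int_\Omega\frac{F(x,u^+(x))+F(x,u^-(x))}{2}\,\varphi(x)\,d\sigma(x)
\]
is a Radon measure, and $|\mu|\le M|Du|$ in $U$ whenever \eqref{f:CM} holds. In
particular $|\mu|\le\|\bb\|_\infty|Du|$ in $\Omega$, the field $\vv$ belongs to
$\DMloc$, and
\begin{equation}\label{f:chain}
\Div\vv=\frac{F(x,u^+)+F(x,u^-)}{2}\,\sigma+\mu .
\end{equation}
\end{theorem}

\begin{proposition}[Normal traces]\label{p:traces}
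If $\Sigma\subset\Omega$ is an oriented countably $\hh$-rectifiable set, then
$\Tr^\pm(\vv,\Sigma)(x)=\beta^\pm(x,u^\pm(x))$ for $\hh$-a.e.\ $x\in\Sigma$.
\end{proposition}

Since $\mu\ll|Du|$, the measure $\mu$ is the sum of $\mu^j:=\mu\res J_u$ and
$\mu^d:=\mu\res(\Omega\setminus S_u)$. Let $\mu^{ac}$ be its absolutely
continuous part, and let $\bb_\eps(\cdot,t):=\rho_\eps*\bb(\cdot,t)$. We write
$\widetilde{\bb}(x,t)$ for the approximate limit of $\bb(\cdot,t)$ at $x$. Thus
$\widetilde{\bb}(x,\ut(x))$ is defined exactly on the set
\[
\Lambda:=\{x\in\Omega\setminus S_u:\ x\notin S_{\bb(\cdot,\ut(x))}\}.
\]
This is a Borel set, because the averages involved are Borel in $x$ and
continuous in the radius.

\begin{theorem}[Representation of the pairing]\label{t:repr}
With $\beta^*$ computed on $\Sigma=J_u$, we have
\begin{align}
\mu^{ac}&=\bb(x,u(x))\cdot\nabla u(x)\,\LLN,\label{f:ac}\\
\mu^j&=\big[\beta^*(x,u^+(x))-\beta^*(x,u^-(x))\big]\,\hh\res J_u,\label{f:j}\\
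\mu^d(A)&=\lim_{\eps\to0}\int_A\bb_\eps(x,\ut(x))\cdot dD^du
\qquad\text{for every Borel set }A\Subset\Omega.\label{f:d}
\end{align}
Moreover $\LLN(\Omega\setminus\Lambda)=0$ and
$\mu^d\res\Lambda=\widetilde{\bb}(x,\ut(x))\cdot D^du\res\Lambda$. In
particular,
\begin{equation}\label{f:cantor}
\mu^d=\widetilde{\bb}(x,\ut(x))\cdot D^du
\end{equation}
whenever the right-hand side is defined, that is, whenever
$|D^cu|(\Omega\setminus\Lambda)=0$.
\end{theorem}

\begin{remark}\label{r:cantor}
In \cite[Theorem~4.6]{CD4}, formula \eqref{f:cantor} is stated under the
hypothesis
\begin{equation}\label{f:H}
|D^cu|(S_{\bb(\cdot,q)})=0\qquad
\text{for all $q$ in a countable dense subset of $\R$,}
\end{equation}
whose role is to ensure that $|D^cu|(\Omega\setminus\Lambda)=0$. It does so if
$\bb(x,\cdot)$ is continuous locally uniformly in $x$, because the existence of
an approximate limit passes to uniform limits. Under (ii) alone it does not, as
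the next example shows, and \eqref{f:d} should be used instead. A shear field
of this kind is used in \cite{CD3} for a different purpose.
\end{remark}

\begin{example}\label{e:cantor}
Let $K$ be the middle-thirds Cantor set and $c$ the Cantor function. On
$\Omega=(0,1)^2$ take $u(x):=c(x_1)$ and $\bb(x,t):=(0,g(x_1,t))$, where
\[
g(s,t):=\frac{c(s)-t}{|c(s)-t|+\dist(s,K)}\qquad(0/0:=0).
\]
The function $g$ is bounded, and it is continuous except where $s\in K$ and
$c(s)=t$. Hence (i)--(iv) hold with $\sigma=0$. Each $S_{\bb(\cdot,t)}$ lies in
at most two vertical segments, so \eqref{f:H} holds too.

Fix $s_0\in K\cap(0,1)$ and $t=c(s_0)$. Since $g(\cdot,t)$ is nonpositive on
the left of $s_0$ and nonnegative on its right, its approximate limit at $s_0$
can only be $0$. In the construction of $K$, consider the interval of length
$3^{-n}$ containing $s_0$, and its outer third not containing $s_0$. On the
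middle third of the latter, $|c-t|\ge2^{-n-2}\ge\dist(\cdot,K)$, so that
$|g(\cdot,t)|\ge1/2$. Therefore the mean of $|g(\cdot,t)|$ on
$(s_0-3^{-n},s_0+3^{-n})$ is at least $1/36$ for all large $n$, and there is no
approximate limit. Thus $\Lambda$ does not meet $K\times(0,1)$, on which
$D^cu\ne0$ is concentrated.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:chain}]
Fix $U,C,M$ as in \eqref{f:CM} and $\varphi\in C_c^\infty(U)$. For
$0<\eps<\dist(\supp\varphi,\partial U)$, the function
$\psi_\eps(x,y):=\varphi(y)\rho_\eps(x-y)$ belongs to $C_c^\infty(U\times U)$
and
\begin{equation}\label{f:double}
\nabla_y\psi_\eps=\rho_\eps(x-y)\nabla\varphi(y)-\nabla_x\psi_\eps .
\end{equation}
Consider
\[
R_\eps:=-\int_U\int_U\nabla_y\psi_\eps(x,y)\cdot\B(x,u(y))\,dy\,dx.
\]
For a.e.\ $x$, Lemma~\ref{l:BV}(b) applies to $\G=\B(x,\cdot)$ and gives
\begin{equation}\label{f:bound}
|R_\eps|\le M\int_U\int_U|\psi_\eps(x,y)|\,d|Du|(y)\,dx
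=M\int_U|\varphi|\,d|Du|.
\end{equation}
On the other hand, for fixed $y$, Lemma~\ref{l:F} with $t=u(y)$ gives
\[
\int_U\nabla_x\psi_\eps(x,y)\cdot\B(x,u(y))\,dx
=-\int_U\psi_\eps(x,y)\,F(x,u(y))\,d\sigma(x).
\]
Hence, by \eqref{f:double} and Fubini's theorem,
\begin{align*}
R_\eps={}&-\int_U\Big[\int_U\rho_\eps(x-y)\,\nabla\varphi(y)\cdot\B(x,u(y))\,dy\Big]\,dx\\
&-\int_U\Big[\int_U\rho_\eps(x-y)\,\varphi(y)\,F(x,u(y))\,dy\Big]\,d\sigma(x).
\end{align*}
Both brackets are bounded uniformly in $x$ and $\eps$. We apply
Lemma~\ref{l:BV}(a) to them with $x$ fixed. The first tends to
$\nabla\varphi(x)\cdot\vv(x)$ for $\LLN$-a.e.\ $x$. The second tends to
$\frac12\varphi(x)[F(x,u^+(x))+F(x,u^-(x))]$ for $\hh$-a.e.\ $x$, hence for
$\sigma$-a.e.\ $x$. By dominated convergence,
\begin{equation}\label{f:limit}
\lim_{\eps\to0}R_\eps=\langle\mu,\varphi\rangle.
\end{equation}
By \eqref{f:bound} we conclude that
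$|\langle\mu,\varphi\rangle|\le M\int|\varphi|\,d|Du|$, and the theorem follows
from the Riesz representation theorem.
\end{proof}

\begin{remark}
It matters that the average is taken after composing with $F$. Mollifying $u$
first leads to $F(x,u^*)$ instead of the mean of $F(x,u^\pm)$. In Step~2 of the
proof of \cite[Theorem~4.3]{CD4} the two are identified by means of the relation
$\chi_{\{u^*>t\}}=\frac12(\chi_{\{u^+>t\}}+\chi_{\{u^->t\}})$, which fails at
jump points for $t$ strictly between $u^-$ and $u^+$. The argument above does
not need this step.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{p:traces}]
Let $V=V_i$ be as in Section~\ref{ss:DM}, and choose $U,C,M$ with
$V\Subset U$. Let $u_V$ be the one-sided limit of $u$ on $\partial V$ from
inside, and write $\sigma\res\partial V=h\,\hh\res\partial V$. For
$t\in[-C,C]$ set $w:=u\chi_V+t\chi_{\Omega\setminus V}$. By
Theorem~\ref{t:chain} applied to $w$, the field
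$\chi_V(\vv-\B(\cdot,t))=\B(\cdot,w)-\B(\cdot,t)$ has divergence
\[
\Big[\frac{F(x,w^+)+F(x,w^-)}{2}-F(x,t)\Big]\sigma+\mu_w,
\qquad|\mu_w|\le M|Dw|\ \text{ in }U.
\]
We restrict this measure to $\partial V$. There the one-sided limits of $w$ are
$u_V$ and $t$, and $|Dw|=|u_V-t|\,\hh$ by \eqref{f:glue}. Since $F(x,\cdot)$ is
$1$-Lipschitz, \eqref{f:trV} yields
\[
\big|\Tr(\vv,\partial V)-\Tr(\B(\cdot,t),\partial V)\big|
\le\big(\tfrac12h+M\big)\,|u_V-t|\qquad\hh\text{-a.e.\ on }\partial V.
\]
Thus, for $\hh$-a.e.\ $x\in N_i$ and all rational $t\in[-C,C]$,
\[
|\Tr^-(\vv,\Sigma)(x)-\beta^-(x,t)|\le\big(\tfrac12h(x)+M\big)\,|u^-(x)-t|.
\]
Letting $t\to u^-(x)$ gives the formula for $\Tr^-$. The choice $V=V_i'$ gives
the one for $\Tr^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:repr}]
STEP 1 (diffuse part). Fix $U,C,M$ as in \eqref{f:CM}. We compute the inner
integral in $R_\eps$ by \eqref{f:volpert} instead of estimating it. By Fubini's
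theorem,
\[
R_\eps=\int_U\varphi\,\boldsymbol{a}_\eps\cdot dDu,\qquad
\boldsymbol{a}_\eps(y):=\int_0^1\bb_\eps\big(y,su^+(y)+(1-s)u^-(y)\big)\,ds .
\]
On any open set $U'\Subset U$, the measures $\mu$ and
$\boldsymbol{a}_\eps\cdot Du$ are bounded by $M|Du|$ for small $\eps$. Since
$C_c^\infty(U')$ is dense in $L^1(U',|Du|)$, \eqref{f:limit} extends to
characteristic functions. As $U'$ and $U$ are arbitrary,
\begin{equation}\label{f:setwise}
\mu(A)=\lim_{\eps\to0}\int_A\boldsymbol{a}_\eps\cdot dDu
\qquad\text{for every Borel set }A\Subset\Omega.
\end{equation}
Outside $S_u$ we have $\boldsymbol{a}_\eps(y)=\bb_\eps(y,\ut(y))$, which proves
\eqref{f:d}. On $\Lambda$ these functions converge pointwise to
$\widetilde{\bb}(y,\ut(y))$. The formula for $\mu^d\res\Lambda$ follows by
dominated convergence.

\smallskip
STEP 2 (absolutely continuous part). Let $\|\cdot\|$ be the norm of
$C([-C,C],\R^N)$, and let $(g_k)$ be a dense sequence in this space. Almost
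every $x\in U$ is a Lebesgue point of all the functions
$y\mapsto\|\bb(y,\cdot)-g_k\|$, and is such that $\bb(x,\cdot)$ is continuous.
At such a point,
\[
\limsup_{r\to0}\frac{1}{\LLN(B_r(x))}\int_{B_r(x)}\|\bb(y,\cdot)-\bb(x,\cdot)\|\,dy
\le2\inf_k\|\bb(x,\cdot)-g_k\|=0.
\]
Hence a.e.\ $x$ belongs to $\Lambda$ and satisfies
$\widetilde{\bb}(x,\ut(x))=\bb(x,u(x))$. Taking absolutely continuous parts in
the formula for $\mu^d\res\Lambda$, we obtain \eqref{f:ac}.

\smallskip
STEP 3 (jump part). Write $\sigma\res J_u=h\,\hh\res J_u$. By \eqref{f:jump},
for $\hh$-a.e.\ $x\in J_u$ the equality $h(x)F(x,t)=(\beta^+-\beta^-)(x,t)$
holds for all rational $t$, hence for all $t$. By \eqref{f:chain},
\eqref{f:jump} and Proposition~\ref{p:traces}, the density of $\mu^j$ with
respect to $\hh\res J_u$ is therefore
\[
\beta^+(x,u^+)-\beta^-(x,u^-)
-\frac{(\beta^+-\beta^-)(x,u^+)+(\beta^+-\beta^-)(x,u^-)}{2}.
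\]
This equals $\beta^*(x,u^+)-\beta^*(x,u^-)$, and \eqref{f:j} is proved.
\end{proof}

\section{The Gauss--Green formula}\label{s:GG}

Since $\B(x,0)=0$, the field $\chi_E\vv$ is the composition of $\B$ with
$u\chi_E$. This allows us to recover \cite[Theorem~6.1]{CD4} from the results
above.

\begin{theorem}[Gauss--Green formula]
Let $E\Subset\Omega$ be a set of finite perimeter, and let $\beta^\pm$ be
computed on $\partial^*E$, oriented by the interior normal. Then
\begin{align*}
\int_{E^1}\frac{F(x,u^+)+F(x,u^-)}{2}\,d\sigma+\mu(E^1)
&=-\int_{\partial^*E}\beta^+(x,u^+)\,d\hh,\\
\int_{E^1\cup\partial^*E}\frac{F(x,u^+)+F(x,u^-)}{2}\,d\sigma+\mu(E^1\cup\partial^*E)
&=-\int_{\partial^*E}\beta^-(x,u^-)\,d\hh.
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{f:chain}, the left-hand sides are $\Div\vv(E^1)$ and
$\Div\vv(E^1\cup\partial^*E)$. Let $w:=u\chi_E$ and $\ww(x):=\B(x,w(x))$. The
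field $\ww\in\DMloc$ has compact support, so that
\[
0=\Div\ww(\Omega)=\Div\ww(E^1)+\Div\ww(E^0)+\Div\ww(\partial^*E).
\]
On $E^1$ the functions $w$ and $u$ have the same one-sided limits and, by
\eqref{f:glue}, the same derivative. Hence \eqref{f:chain} and
\eqref{f:setwise} give $\Div\ww(E^1)=\Div\vv(E^1)$. On $E^0$ we have $w^\pm=0$
and $Dw=0$, so $\Div\ww(E^0)=0$. On $\partial^*E$ we have $w^+=u^+$ and
$w^-=0$, so \eqref{f:jump} and Proposition~\ref{p:traces} give
\[
\Div\ww(\partial^*E)=\int_{\partial^*E}\beta^+(x,u^+)\,d\hh.
\]
This proves the first formula. The second follows by adding to it
\[
\Div\vv(\partial^*E)=\int_{\partial^*E}\big[\beta^+(x,u^+)-\beta^-(x,u^-)\big]\,d\hh.
\qedhere
\]
\end{proof}

\end{document}
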